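\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Nm}{\mathrm{Nm}}

\title{Cylinders, cyclic joins and Lawson homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve in two ways a theorem of M. Voineagu on the Lawson homology of a hypersurface $X\subset\PP^{n+1}$ of degree $d$. Put $k=[\frac{n+1}{d}]$. Using a cyclic power of the algebraic join, we show that for every smooth $X$, every $r>n-k$ and every prime $\ell$ outside an explicit finite set, the Lawson homology of $r$-cycles with $\Z/\ell^a$-coefficients is isomorphic to singular homology. Lewis's inequality on the Fano variety of $k$-planes is not needed. When that inequality holds, we show that the cycle maps for $r\leq k$ are surjective in all degrees with integer coefficients. Both results extend to complete intersections.
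\end{abstract}

\maketitle
\tableofcontents

Let $X$ be a complex projective variety and let $Z_r(X)$ be the topological group of its algebraic $r$-cycles. The groups
$$L_rH_m(X)=\pi_{m-2r}Z_r(X),\qquad m\geq 2r,$$
form the Lawson homology of $X$. Iterating the s-map of Friedlander and Mazur \cite{FM} gives the cycle maps
$$cyc_{r,m}:L_rH_m(X)\rightarrow H_m(X).$$
We write $L^{hom}_rH_m(X)$ for the kernel and $C_{r,m}(X)$ for the cokernel. For $m=2r$ the kernel is the Griffiths group of $r$-cycles. With finite coefficients, the Bloch-Kato conjecture shows that the cycle map of a smooth $n$-fold is bijective for $m\geq n+r$ and injective for $m=n+r-1$. In lower degrees the answer depends on the geometry of $X$.

Suppose that $X\subset\PP^{n+1}$ is a hypersurface of degree $3\leq d\leq n+1$. Put $k=[\frac{n+1}{d}]$ and let
$$\delta_r=(r+1)(n+1-r)-\binom{d+r}{r}$$
be the expected dimension of the variety of $r$-planes in $X$. The main result of Voineagu \cite[Theorems 4.1 and 4.3]{V} assumes that $X$ is generic and that Lewis's inequality \cite{Le}
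\begin{equation}\label{lewis}
\delta_k\geq n-2k
\end{equation}
holds. It gives a nonzero integer that kills $L^{hom}_rH_*(X)$ for $r\leq k$ and for $r\geq n-k-1$, and that kills $C_{r,n}(X)$ for $r\leq k$.

This result has two limitations. First, for $k\geq 2$ the inequality (\ref{lewis}) holds for only finitely many pairs $(n,d)$. One can allow all smooth $X$, and replace $k$ by any $s$ with $\delta_s\geq n-2s\geq 0$, by combining a theorem of Otwinowska \cite{Ot} with those of Peters \cite{Pe} and Hu \cite{Hu}; see also \cite{ELV}, \cite{HI}. To reach cycles of codimension $q$ in this way, one needs $n$ to be about $\frac{1}{q-1}\binom{d+q-1}{q-1}$. Paranjape's conjecture \cite{Pa} predicts that about $qd$ is enough. Second, the integer in the theorem is a multiple of an enumerative number, so the theorem does not determine the integral cokernels.

Our first main result (Theorem \ref{main1} and Corollary \ref{range}) removes Lewis's inequality for cycles of small codimension and finite coefficients. \emph{Let $X$ be any smooth hypersurface, let $r>n-k$, and let $\ell$ be a prime with $\ell\equiv 1 \pmod d$ or $\ell>d(n+1)$. Then}
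$$L_rH_m(X,\Z/\ell^a)\simeq H_m(X,\Z/\ell^a)\qquad\text{for all } m\geq 2r,\ a\geq 1 .$$
Thus cycles of codimension $q$ are covered as soon as $n+1\geq (q+1)d$, although $X$ need not contain any linear space of dimension close to $q$. If $n+2\geq 2(q+1)d$, every prime $\ell>d$ is allowed.

The proof uses the join and the algebraic suspension of Lawson \cite{La}. The join of $\ell$ copies of $X$ lies on a hypersurface $Y$ on which $\mu_\ell$ acts, and an invariant linear section of $Y$ is a suspension of $X$ of very high order. This makes the total Steenrod power of a class on $X$ so divisible that the class has to come from projective space. The power operations are those of Voevodsky \cite{Vo}, in the form given by Bachmann and Hoyois \cite{BH}. The count of degrees is the same as in Ax's theorem on points over finite fields \cite{Ax}.

Our second main result (Theorem \ref{main2}) removes the integer from the statement on cokernels. \emph{If $X$ is any smooth hypersurface and $\delta_s\geq n-2s\geq 0$, then}
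$$C_{r,m}(X)=0\qquad\text{for all } r\leq s,\ m\geq 2r.$$
For $s=k$ this covers all of Voineagu's hypersurfaces. The case $s=1$ is contained in a recent theorem of Hu and Wu \cite{HW}, proved by analytic methods. In the middle degree and for general $X$, integral results on cylindrical homomorphisms go back to Shimada \cite{Sh}, and we do not claim that case as new. Our proof uses the dimension count of the Lefschetz theorem with large fibers of Goresky and MacPherson \cite{GM}. It also gives an integral form of the Lefschetz theorem of Debarre and Manivel \cite{DM} for varieties of planes.

We do not prove the rational statement of \cite{V} without (\ref{lewis}). For $r\leq k$ it would contain open cases of the Generalized Hodge conjecture. Remark \ref{open} describes what is left.

The first section fixes notation and lists the results that we use. The second section treats the cylindrical homomorphism with integer coefficients. The third section contains the construction with joins. In the fourth section we prove the two main theorems and apply the second to semi-topological K-theory. Two technical points are postponed to the Appendix.

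\section{Notations and Recollection}

Varieties are reduced and quasi-projective over $\C$, and may be reducible. We write $H_*$, $H^*$ and $H_*^{BM}$ for the singular homology, cohomology and Borel-Moore homology of the analytic space, with integer coefficients unless others are shown. The cycle maps commute with proper push-forward and flat pull-back \cite{FG}. The integer part of $x$ is $[x]$.

Throughout the paper $V=\C^N$, and $X\subset\PP(V)$ is a smooth complete intersection of dimension $n=N-1-c\geq 1$. It is defined by forms $f_1,\dots,f_c$ of degrees $d_1,\dots,d_c\geq 2$, where $c\geq 1$. We put
$$d=\max_a d_a,\qquad \delta_r=(r+1)(N-r-1)-\sum_{a=1}^c\binom{d_a+r}{r}.$$
The homology of $X$ is torsion free. For $m<n$ we have $H_m(X)=H_m(\PP(V))$. For $m>n$ the group $H_m(X)$ is generated by a linear section if $m$ is even and $m\leq 2n$, and is zero otherwise.

\begin{theorem}[Artin-Grothendieck, {\cite[Theorem 4.1.26]{Di}}]\label{artin}
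Let $\mathcal F$ be an algebraically constructible sheaf of abelian groups on an affine variety $A$, supported on a closed subvariety of dimension at most $s$. Then $H^a(A,\mathcal F)=0$ for $a>s$.
\end{theorem}

Let $\ell$ be an odd prime. For a smooth variety $T$ we write $H^{p,q}(T)$ for its motivic cohomology with $\Z/\ell$-coefficients, and call $q$ the weight. We write $H^{p,q}_A(T)$ for the group with supports in a closed subset $A$. These groups satisfy homotopy invariance, excision, purity and the projective bundle theorem, and $H^{p,q}(T)=0$ if $q<0$ or $p>2q$ \cite{MVW}. For $0\leq q<N$, the group $H^{p,q}(\PP(V))$ is $\Z/\ell$ if $p$ is even and $0\leq p\leq 2q$, and is zero otherwise.

\begin{theorem}[{\cite[Theorem 9.1]{SV}, \cite{Su}}]\label{sv}
For $0\leq r\leq n$ and $m\geq 2r$ there is an isomorphism
$L_rH_m(X,\Z/\ell)\simeq H^{2n-m,n-r}(X)$.
\end{theorem}

If a linear algebraic group $\Gamma$ acts on $T$, we write $H_\Gamma^{p,q}(T)$ and $H_{\Gamma,A}^{p,q}(T)$ for the groups of $(T\times E)/\Gamma$. Here $E$ is an open subset of a representation, with free action and with complement of sufficiently large codimension \cite{EG}. We only use $\Gm$, the group $G=\mu_\ell$, and their product. For each of $\Gm$ and $G$ we take $E=\A^M\setminus 0$, with $M$ large. If $G$ acts trivially on $T$, then
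$$H^{*,*}_{G,A}(T)=H^{*,*}_A(T)[u,v]/(v^2),$$
where $u$, of bidegree $(2,1)$, is the first Chern class of the standard character, and $v$ has bidegree $(1,1)$ \cite[Section 6]{Vo}.

The next statement comes from \cite{Vo} and \cite{BH}. The Appendix explains how to extract it from these papers.

\begin{proposition}\label{norm}
Let $\rho:T'\rightarrow T$ be a $G$-torsor of smooth varieties, let $A'\subset T'$ be closed, and put $A=\{t\in T:\rho^{-1}(t)\subset A'\}$. For $w\geq 1$ and $i\geq 0$ there is a map of sets
$$\Nm:H^{2w-i,w}_{A'}(T')\rightarrow H_A^{2w\ell-i,w\ell}(T)$$
with the following properties.

1) It commutes with base change along any morphism from a smooth variety to $T$.

2) Suppose that $\rho$ is $T_0\times E\rightarrow T_0\times E/G$ and that $z$ is a class with supports on $T_0$, pulled back to $T_0\times E$. Then the coefficient of $u^{w(\ell-1)}$ in $\Nm(z)$ is $(-1)^wz$.
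\end{proposition}

The last result of this section is used only in the corollaries.

\begin{theorem}[\cite{Ot}, \cite{Pe}, \cite{Hu}]\label{known}
Let $X$ be a smooth hypersurface of degree at least $3$ with $\delta_s\geq n-2s\geq 0$. Then $CH_j(X)_\Q=\Q$ for $0\leq j<s$. Consequently $L_r^{hom}H_*(X)$ is a torsion group for $r\leq s$ and for $r\geq n-s-1$.
\end{theorem}

\section{About the Fano variety of $r$-planes}

In this section we fix $r$ with $0\leq 2r\leq n$. Let $\Gr$ be the Grassmannian of subspaces $\Pi\subset V$ of dimension $r+1$, and let $g=(r+1)(N-r-1)$ be its dimension. Let $\Omega\subset\Gr$ be the variety of those $\Pi$ with $\PP(\Pi)\subset X$. It may be singular or have excess dimension. Let
$$\mathcal P=\{(\Pi,x):x\in\PP(\Pi)\},\qquad p:\mathcal P\rightarrow\Gr,\qquad \pi:\mathcal P\rightarrow\PP(V)$$
be the universal plane with its projections.

\begin{definition}
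The cylindrical homomorphism is the map
$$\pi_*p^*:H_{m-2r}(\Omega)\rightarrow H_m(p^{-1}\Omega)\rightarrow H_m(X).$$
\end{definition}

We first study it on the complements. Put $U=\PP(V)\setminus X$, $U'=\Gr\setminus\Omega$ and $\mathcal U=\pi^{-1}(U)$. These three varieties are smooth, and $p$ maps $\mathcal U$ into $U'$.

\begin{proposition}\label{compl}
1) $H^{BM}_i(U')=0$ for $i\leq\min(n-2r,\delta_r)$.

2) If $\delta_r\geq n-2r$, then the composition
$$H^{BM}_{n-2r+1}(U')\stackrel{p^*}{\longrightarrow}H_{n+1}^{BM}(\mathcal U)\stackrel{\pi_*}{\longrightarrow}H^{BM}_{n+1}(U)$$
is surjective.
\end{proposition}

\begin{proof}
For a subspace $\Pi\subset V$ put $S(\Pi)=\bigoplus_a\mathrm{Sym}^{d_a}\Pi$. If $\dim\Pi=j$, this space has dimension $b(j)=\sum_a\binom{d_a+j-1}{d_a}$. The tuple $f=(f_1,\dots,f_c)$ is a linear form on $S(V)$, and it vanishes on $S(\Pi)$ exactly when $\PP(\Pi)\subset X$. Consider
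$$A=\{\xi\in S(V):f(\xi)=1\},\qquad \tilde A=\{(\Pi,\xi)\in\Gr\times A:\xi\in S(\Pi)\}.$$
The projection $\tilde A\rightarrow U'$ is a bundle of affine spaces, hence a homotopy equivalence. The projection $\mu:\tilde A\rightarrow A$ is proper, and $A$ is affine.

For $\xi\in A$ there is a smallest subspace $V_\xi\neq 0$ with $\xi\in S(V_\xi)$. The set $A_j=\{\xi:\dim V_\xi\leq j\}$ is closed in $A$, and
$$\dim A_j\leq j(N-j)+b(j)-1.$$
The image of $\mu$ is $A_{r+1}$. For $1\leq j\leq r+1$, the fiber of $\mu$ over a point of $A_j\setminus A_{j-1}$ is a Grassmannian of dimension $g_j=(r+1-j)(N-r-1)$. Therefore
$$\dim A_j+2g_j\leq 2g-1-\phi(j),\qquad\text{where}\quad \phi(j)=j(N-2r-2+j)-b(j).$$
By Lemma \ref{concave} in the Appendix, the right side is at most
$$t=2g-1-\min(n-2r,\delta_r).$$

The sheaf $R^b\mu_*\Z$ is zero for $b>2g_1$. For other $b$ it is supported on $A_j$, where $j\leq r+1$ is the largest index with $2g_j\geq b$. By Theorem \ref{artin}, every constructible subsheaf $\mathcal F\subset R^b\mu_*\Z$ satisfies $H^a(A,\mathcal F)=0$ for $a+b>t$. We apply this to $R^b\mu_*\Z$ and to the extension by zero of its restriction to $A\setminus A_1$. The Leray spectral sequence gives
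\begin{equation}\label{vanish}
H^i(\tilde A)=0\quad\text{and}\quad H^i(\tilde A,\mu^{-1}A_1)=0\qquad\text{for } i>t.
\end{equation}
Since $H_i^{BM}(U')\simeq H^{2g-i}(\tilde A)$, the first equality proves 1).

The second equality in (\ref{vanish}) shows that $H^t(\tilde A)\rightarrow H^t(\mu^{-1}A_1)$ is surjective. The map
$$\mu^{-1}A_1\rightarrow\mathcal U,\qquad(\Pi,\xi)\mapsto(\Pi,\PP(V_\xi))$$
is a bundle of affine spaces of dimension $c-1$, and it commutes with the projections to $U'$. Hence $p^*:H^t(U')\rightarrow H^t(\mathcal U)$ is surjective. If $\delta_r\geq n-2r$, then $t=2g-(n-2r+1)$, and Poincar\'e duality identifies this map with the first map in 2). The second map in 2) is surjective because $\mathcal U\rightarrow U$ is the Grassmann bundle of a vector bundle.
\end{proof}

\begin{theorem}\label{cyl}
The cylindrical homomorphism $H_{m-2r}(\Omega)\rightarrow H_m(X)$ is surjective, with integer coefficients, for $2r\leq m\leq\min(n,2r+\delta_r)$.
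\end{theorem}

\begin{proof}
The maps $\pi_*p^*$ give a commutative diagram of localization sequences
$$\begin{CD}
H^{BM}_{m-2r+1}(U')@>>>H_{m-2r}(\Omega)@>>>H_{m-2r}(\Gr)@>>>0\\
@VVV @VVV @VVV\\
H^{BM}_{m+1}(U)@>>>H_m(X)@>>>H_m(\PP(V)).
\end{CD}$$
The zero in the first row comes from Proposition \ref{compl}, 1). It is enough to show that the two outer vertical maps are surjective.

For the right one we may assume that $m=2j$. The $r$-planes that lie in a fixed $\PP^j$ and contain a fixed $\PP^{r-1}\subset\PP^j$ form a family of dimension $j-r$. They sweep out $\PP^j$ birationally, so the generator of $H_m(\PP(V))$ is in the image.

Proposition \ref{compl}, 1) for $r=0$ says that $H^{BM}_{m+1}(U)=0$ if $m<n$. If $m=n$, then $\delta_r\geq n-2r$, and the left map is surjective by Proposition \ref{compl}, 2).
\end{proof}

\section{Some remarks on joins and suspensions}

In this section we fix a prime $\ell>d$ and put
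$$G=\mu_\ell,\qquad e=\Big[\frac{\ell-1}{d}\Big]\geq 1.$$
Let $W$ be the space of polynomials $x(t)=x_0+x_1t+\dots+x_{\ell-1}t^{\ell-1}$ with coefficients in $V$. The group $G$ acts on $W$ by $t\mapsto\zeta t$, and it fixes the subspace $V$ of constant polynomials. Evaluation at the $\ell$-th roots of unity identifies $W$ with $V^\ell$.

We define two invariant closed subschemes of $\PP(W)$. The first is
$$J=\{x: f_a(x(\zeta))=0\text{ for all $a$ and all }\zeta\in G\},$$
the join of $\ell$ copies of $X$. The second, $Y$, is defined by the $c$ invariant forms
$$F_a(x)=\frac1\ell\sum_{\zeta\in G}f_a(x(\zeta)).$$
We have $X\subset J\subset Y$.

Let $Y^\circ\subset Y$ be the open subset where the differentials $dF_a$ are independent. At a point of $J$, some $x(\zeta)$ is a nonzero point of the cone over $X$, and the derivatives of the $F_a$ with respect to this $x(\zeta)$ are independent. Hence $J\subset Y^\circ$. Since $F_a$ restricts to $f_a$ on $V$, the space $\PP(V)$ meets $Y$ transversally in $X$.

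Let $\Theta\in H^{*,*}_{G,J}(Y^\circ)$, and let $\gamma:T\rightarrow Y$ be an equivariant morphism from a smooth variety. Pull-back gives a class on $\gamma^{-1}Y^\circ$ with supports in $\gamma^{-1}J$. This set is closed in $T$, so by excision we obtain a class
$$\Theta|_T\in H_G^{*,*}(T).$$
Its formation commutes with further pull-back.

\begin{proposition}\label{join}
Let $z\in H^{*,q}(X)$ be a homogeneous class, where $q\geq 0$, and assume that $w=q+c<N$. There is a class $\Theta\in H_{G,J}^{*,w\ell-c}(Y^\circ)$ such that the coefficient of $u^{w(\ell-1)}$ in $\Theta|_X$ is $\pm z$.
\end{proposition}

\begin{proof}
We may assume that $z\in H^{2q-i,q}(X)$ with $i\geq 0$. Let $\hat X\subset V$ and $\hat J\subset W$ be the affine cones. By purity, the cohomology of $V$ with supports at the origin vanishes in weights less than $N$. Therefore
$$H^{2q-i,q}(X)\simeq H_X^{2w-i,w}(\PP(V))\simeq H^{2w-i,w}_{\Gm,\hat X}(V).$$
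Let $\hat z$ be the image of $z$. It is a class with supports on $T_0=(V\times E)/\Gm$.

Put $T'=((W\times E)/\Gm)\times E$, where $G$ acts on $W$ and on the last factor, and put $T=T'/G$. The evaluation $x\mapsto x(1)$ gives a morphism $T'\rightarrow T_0$. The pull-back of $\hat z$ to $T'$ has supports in the locus $x(1)\in\hat X$. A whole $G$-orbit lies in this locus exactly when $x\in\hat J$. So Proposition \ref{norm} gives a class
$$\hat\Theta\in H^{2w\ell-i,w\ell}_{\Gm\times G,\hat J}(W).$$
Over the constant polynomials the torsor $T'\rightarrow T$ becomes $T_0\times E\rightarrow T_0\times E/G$, and evaluation becomes the projection to $T_0$. By Proposition \ref{norm}, the coefficient of $u^{w(\ell-1)}$ in the restriction of $\hat\Theta$ to $V$ is $\pm\hat z$.

Restrict $\hat\Theta$ to $W\setminus 0$. By excision and purity we get a class
$$\Theta\in H^{*,w\ell}_{G,J}(\PP(W))\simeq H^{*-2c,w\ell-c}_{G,J}(Y^\circ).$$
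Since $\PP(V)$ is transversal to $Y^\circ$, the purity isomorphisms commute with restriction to $\PP(V)$. This gives the required coefficient of $\Theta|_X$.
\end{proof}

Call a class in $H^{*,*}(X)$ or $H_G^{*,*}(X)$ \emph{ambient} if it is the restriction of a class on $\PP(V)$. The ambient classes form a subring. An equivariant class is ambient exactly when all its coefficients with respect to $u$ and $v$ are ambient.

\begin{proposition}\label{susp}
For every $\Theta\in H^{*,s}_{G,J}(Y^\circ)$ we can write
$$\Theta|_X=\alpha+\beta y$$
with $\alpha$ and $\beta$ ambient and $y\in H_G^{*,s-Ne}(X)$.
\end{proposition}

\begin{proof}
Let $W'=Vt\oplus\dots\oplus Vt^e$, an invariant subspace of dimension $Ne$. If $x\in V\oplus W'$, the polynomial $f_a(x(t))$ has degree at most $de<\ell$. Its average over $G$ is therefore its constant term:
$$F_a(x)=f_a(x_0).$$
So $Y\cap\PP(V\oplus W')$ is the cone over $X$ with vertex $\PP(W')$, that is, the $Ne$-fold algebraic suspension of $X$. It is resolved by the projective bundle
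$$S=\PP(\mathcal O_X(-1)\oplus W')\rightarrow X,$$
which maps equivariantly to $Y$. Let $\iota:X\rightarrow S$ be the section given by $\mathcal O_X(-1)$. Let $D=X\times\PP(W')\subset S$ be the divisor lying over the vertex.

By the projective bundle theorem, $\Theta|_{\PP(W')}$ is the restriction of a class $\tilde\alpha\in H_G^{*,s}(\PP(W))$. Then $\Theta|_S-\tilde\alpha|_S$ restricts to zero on $D$. The variety $S\setminus\iota(X)$ is an equivariant line bundle with zero section $D$, so this class also restricts to zero on $S\setminus\iota(X)$. Since $\iota$ has codimension $Ne$, the Gysin sequence gives $y\in H_G^{*,s-Ne}(X)$ with
$$\Theta|_S-\tilde\alpha|_S=\iota_*y.$$
Applying $\iota^*$, we obtain $\Theta|_X=\tilde\alpha|_X+\beta y$, where $\beta$ is the equivariant top Chern class of the normal bundle $W'\otimes\mathcal O_X(1)$. Both $\tilde\alpha|_X$ and $\beta$ come from $\PP(V)$.
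\end{proof}

\begin{theorem}\label{ambient}
Let $q\geq 0$, and assume that
\begin{equation}\label{ineq}
(q+c)(\ell-1)<N\Big[\frac{\ell-1}{d}\Big].
\end{equation}
Then $H^{p,q}(\PP(V))\rightarrow H^{p,q}(X)$ is surjective for every $p$.
\end{theorem}

\begin{proof}
The inequality (\ref{ineq}) is preserved when $q$ decreases, and there is no cohomology in negative weights. By induction on $q$, we may therefore assume that all classes on $X$ of weight less than $q$ are ambient.

Let $z\in H^{p,q}(X)$ and $w=q+c$. By (\ref{ineq}) we have $w<N/d$. Take $\Theta$ as in Proposition \ref{join}, and write $\Theta|_X=\alpha+\beta y$ as in Proposition \ref{susp}. The weight of $y$ is
$$w\ell-c-Ne=q+\big(w(\ell-1)-Ne\big)<q.$$
All the coefficients of $y$ then have weight less than $q$, so $y$ is ambient. Hence $\Theta|_X$ is ambient, and so is its coefficient $\pm z$.
\end{proof}

\section{Applications}

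We now return to Lawson homology. The main results are Theorems \ref{main1} and \ref{main2}.

\begin{theorem}\label{main1}
Let $X\subset\PP^{N-1}$ be a smooth complete intersection of dimension $n$, defined by $c$ forms whose degrees lie between $2$ and $d$. Let $q\geq 0$ and $r=n-q$, and let $\ell$ be a prime such that
$$(q+c)(\ell-1)<N\Big[\frac{\ell-1}{d}\Big].$$
Then for every $m\geq 2r$ the group $L^{hom}_rH_m(X)$ is uniquely $\ell$-divisible, and the cycle map
$$L_rH_m(X,\Z/\ell^a)\rightarrow H_m(X,\Z/\ell^a)$$
is an isomorphism for every $a\geq 1$.
\end{theorem}

\begin{proof}
The inequality forces $\ell>d$ and $2(q+c)<N$. Hence $2q<n$ and $2r>n$. For $m\geq 2r$ the group $H_m(X)$ is thus zero or freely generated by a linear section of dimension at least $r$. So $cyc_{r,m}$ is split surjective:
$$L_rH_m(X)\simeq H_m(X)\oplus L_r^{hom}H_m(X).$$
Consider the coefficient sequence
$$0\rightarrow L_rH_m(X)/\ell\rightarrow L_rH_m(X,\Z/\ell)\rightarrow L_rH_{m-1}(X)[\ell]\rightarrow 0.$$
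By Theorems \ref{sv} and \ref{ambient}, the middle group is a quotient of $H^{2n-m,q}(\PP(V))$, which has the same order as $H_m(X)/\ell$. The left group already contains $H_m(X)/\ell$. It follows that $L^{hom}_rH_m(X)/\ell=0$ and $L_rH_{m-1}(X)[\ell]=0$. This holds for all $m\geq 2r$, which proves the first assertion. The coefficient sequence for $\Z/\ell^a$ then gives the second.
\end{proof}

\begin{corollary}\label{range}
Let $X\subset\PP^{n+1}$ be any smooth hypersurface of degree $d\geq 2$, and put $k=[\frac{n+1}{d}]$. The conclusions of Theorem \ref{main1} hold in each of the following cases:

1) $n-k<r\leq n$ and $\ell\equiv 1\pmod d$;

2) $n-k<r\leq n$ and $\ell>d(n+1)$;

3) $r=n-q$ with $q\geq 0$ and $2d(q+1)\leq n+2$, and $\ell>d$.
\end{corollary}

\begin{proof}
Here $c=1$ and $N=n+2\geq kd+1$. Put $e=[\frac{\ell-1}{d}]$. In the first two cases $q+1\leq k$. In case 1) we have $k(\ell-1)=kde<Ne$. In case 2) we have $e\geq n+1\geq kd$, so
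$$k(\ell-1)<kde+kd\leq (kd+1)e\leq Ne.$$
In case 3) we have $\ell-1<d(e+1)\leq 2de$, so $(q+1)(\ell-1)<Ne$.
\end{proof}

Where the kernels are already known to be torsion, we obtain a bound on the primes that can occur in them.

\begin{corollary}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\geq 3$ with $\delta_s\geq n-2s\geq 0$. If $0\leq q\leq s+1$ and $2d(q+1)\leq n+2$, then
$$L_{n-q}H_m(X)\otimes\Z[1/d!]\simeq H_m(X,\Z[1/d!])\qquad\text{for all } m\geq 2(n-q).$$
\end{corollary}

\begin{proof}
The cycle map is surjective, because $m>n$. Its kernel is torsion by Theorem \ref{known}. By Corollary \ref{range}, 3), the kernel has no $\ell$-torsion for $\ell>d$.
\end{proof}

The second main theorem concerns the cokernels for cycles of small dimension.

\begin{theorem}\label{main2}
Let $X$ be a smooth complete intersection of dimension $n$, and let $0\leq 2s\leq n$. The integral cycle map
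$$cyc_{s,m}:L_sH_m(X)\rightarrow H_m(X)$$
is surjective for $2s\leq m\leq 2s+\delta_s$ and for $m>n$. If $\delta_s\geq n-2s$, then
$$C_{r,m}(X)=0\qquad\text{for all } 0\leq r\leq s \text{ and } m\geq 2r.$$
\end{theorem}

\begin{proof}
For $m>n$ the group $H_m(X)$ is generated by linear sections. Suppose that $m\leq n$, and let $\Omega$ be the variety of $s$-planes in $X$. By naturality of the cycle maps, the cylindrical homomorphism is the composition
$$H_{m-2s}(\Omega)=L_0H_{m-2s}(\Omega)\stackrel{\pi_*p^*}{\longrightarrow}L_sH_m(X)\stackrel{cyc_{s,m}}{\longrightarrow}H_m(X).$$
So the first assertion follows from Theorem \ref{cyl}.

Now let $\delta_s\geq n-2s$ and $r\leq s$. For $m\geq 2s$ the map $cyc_{s,m}$ is surjective and factors through $cyc_{r,m}$. Theorem \ref{cyl} for $m=2s$ also shows that $X$ contains an $s$-plane. For $2r\leq m<2s$ the group $H_m(X)$ is zero or is generated by a linear subspace of this plane.
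\end{proof}

\begin{corollary}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $3\leq d\leq n+1$ that satisfies Lewis's inequality (\ref{lewis}). For $r\leq k$ and $m\geq 2r$, the cycle map induces an isomorphism
$$L_rH_m(X)/\mathrm{torsion}\simeq H_m(X).$$
\end{corollary}

\begin{proof}
Apply Theorems \ref{known} and \ref{main2} with $s=k$.
\end{proof}

\begin{remark}
For a generic hypersurface of degree at least $3$, the bound $\delta_r\geq n-2r$ in Theorem \ref{cyl} is necessary when $m=n$. Indeed, $\Omega$ is then empty or smooth of dimension $\delta_r$ \cite{DM}. If $0\leq\delta_r<n-2r$, Poincar\'e duality and Proposition \ref{compl} show that $H_{n-2r}(\Omega)$ consists of restrictions of cohomology classes of $\Gr$. The image of the cylindrical homomorphism is then invariant under monodromy, so it is not all of $H_n(X)$.
\end{remark}

The same planes give classes in semi-topological K-theory.

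\begin{corollary}
Let $X$ be a smooth complete intersection with $\delta_s\geq n-2s\geq 0$. Then $K_j^{sst}(X)\rightarrow ku^{-j}(X^{an})$ is surjective for every $j\geq n-2s$. In particular, a generic cubic of dimension $5$, $6$ or $8$ satisfies
$$K^{sst}_j(X)/\mathrm{torsion}\simeq ku^{-j}(X^{an})\qquad\text{for all } j\geq 1.$$
\end{corollary}

\begin{proof}
The cohomology of $X$ is torsion free. So it is enough to show that, for $m\equiv j \pmod 2$, every nonzero class in $H^{2n-m}(X)=H_m(X)$ is the leading term of the Chern character of an element of the image. For $m>n$ and for $m<2s$ we use the structure sheaves of linear sections and of linear subspaces, multiplied by a power of the Bott element.

Let $2s\leq m\leq n$, and let $\Omega$ be the variety of $s$-planes in $X$. Semi-topological K-theory is a module over $ku$, compatibly with the map to topological K-theory \cite{FW}. Hence the slant product with the structure sheaf of the universal plane in $\Omega\times X$ factors as
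$$ku_i(\Omega)\rightarrow K_i^{sst}(X)\rightarrow ku^{-i}(X^{an}).$$
Take $i=m-2s$. On leading terms of Chern characters this map is the cylindrical homomorphism, which is surjective by Theorem \ref{cyl}. By Proposition \ref{compl}, the homology of $\Omega$ in degrees less than $i$ is that of $\Gr$, so it is torsion free. The differentials of the Atiyah-Hirzebruch spectral sequence have torsion values, so $ku_i(\Omega)\rightarrow H_i(\Omega)$ is surjective. Since $j-i$ is even and nonnegative, multiplication by a power of the Bott element gives the required classes.

For the three cubics we take $s=2,2,3$. In dimensions $6$ and $8$ the group $ku^{-1}(X^{an})$ is zero. The kernels are torsion by \cite[Section 4]{V}.
\end{proof}

\begin{remark}\label{open}
One expects the vanishing theorem of \cite{V} to hold for all smooth hypersurfaces, without (\ref{lewis}). Corollary \ref{range} falls short of this in three respects. It does not exclude a uniquely divisible subgroup of $L_r^{hom}H_m(X)$, it omits the two values $r=n-k$ and $r=n-k-1$, and it says nothing about $r\leq k$. For $r>n-k$ it does show that $L^{hom}_rH_m(X)$ is finite whenever it is finitely generated.
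\end{remark}

\section{Appendix}

We first prove the numerical statement used in Proposition \ref{compl}.

\begin{lemma}\label{concave}
Let $0\leq 2r\leq n$, and put
$$\phi(j)=j(N-2r-2+j)-\sum_a\binom{d_a+j-1}{d_a}.$$
Then $\phi(j)\geq\min(n-2r,\delta_r)$ for $1\leq j\leq r+1$.
\end{lemma}

\begin{proof}
We have $\phi(1)=n-2r$ and $\phi(r+1)=\delta_r$. For $j\geq 2$,
$$\phi(j+1)-2\phi(j)+\phi(j-1)=2-\sum_a\binom{d_a+j-2}{d_a-2}.$$
This is at most zero if $c\geq 2$ or $d\geq 3$. In these cases $\phi$ is concave, so its minimum is attained at an endpoint. For a single quadric we have $\phi(j+1)-\phi(j)=n-2r+j>0$, so the minimum is $\phi(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{norm}]
Let $\mathbf H$ be the spectrum representing motivic cohomology with $\Z/\ell$-coefficients. We use the following results of \cite[Sections 3, 4, 7 and 14]{BH}. For a finite \'etale map $\rho:T'\rightarrow T$ there are symmetric monoidal functors $\rho_\otimes$ on pointed motivic spaces and on motivic spectra. They commute with stabilization and with base change. If $Z$ is closed in a smooth quasi-projective $T'$-scheme $M$, then
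$$\rho_\otimes\big(M/(M\setminus Z)\big)=R_\rho M/(R_\rho M\setminus R_\rho Z),$$
where $R_\rho$ is Weil restriction. The spectrum $\mathbf H$ is normed, so there are unital maps $\rho_\otimes\mathbf H\rightarrow\mathbf H$, compatible with base change. The diagonal maps of Weil restrictions induce a natural map $\Phi\rightarrow\rho_\otimes\rho^*\Phi$ for every pointed space $\Phi$ over $T$.

A class $z\in H_{A'}^{2w-i,w}(T')$ is a map
$$S^i\wedge T'/(T'\setminus A')\rightarrow \mathrm{Th}(\mathcal O^w)\wedge\mathbf H$$
over $T'$, where $S^i$ is the simplicial sphere. We have $R_\rho T'=T$ and $R_\rho A'=A$. Apply $\rho_\otimes$, and compose with the diagonal $S^i\rightarrow\rho_\otimes S^i$ and with $\rho_\otimes\mathbf H\rightarrow\mathbf H$. The result is a map
$$S^i\wedge T/(T\setminus A)\rightarrow\mathrm{Th}(\rho_*\mathcal O^w)\wedge\mathbf H.$$
The bundle $\rho_*\mathcal O^w$ has rank $w\ell$, so the Thom isomorphism turns this map into a class $\Nm(z)\in H_A^{2w\ell-i,w\ell}(T)$. Every step commutes with base change, which proves 1).

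Part 2) is Voevodsky's identity $P^0=1$, and we recall the argument. For a pointed space $\Phi$ over $\C$, the same construction with the torsor $E\rightarrow E/G$ gives a natural map
$$\tilde H^{2w,w}(\Phi)\rightarrow\tilde H^{2w\ell,w\ell}(\Phi\wedge(E/G)_+).$$
The map in 2) is the case $\Phi=S^i\wedge T_0/(T_0\setminus A_0)$, where $A_0$ is the support. Taking the coefficient of $u^{w(\ell-1)}$ gives a natural transformation from $\tilde H^{2w,w}$ to itself. By \cite[Proposition 3.7]{Vo}, such a transformation is multiplication by a scalar.

To find the scalar, take $\Phi=\A^w/(\A^w\setminus 0)$ and let $z$ be its Thom class. Then $\Nm(z)$ is the restriction of the Thom class of $\rho_*\mathcal O^w$ to the trivial subbundle $\mathcal O^w$. It therefore equals $z$ times the top Chern class of $w$ copies of the sum of the nontrivial characters of $G$. This Chern class is
$$\big((\ell-1)!\,u^{\ell-1}\big)^w=(-1)^wu^{w(\ell-1)}.\qedhere$$
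\end{proof}

\begin{thebibliography}{MVW}

\bibitem[Ax]{Ax} J. Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. 86 (1964), 255--261.

\bibitem[BH]{BH} T. Bachmann and M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem[DM]{DM} O. Debarre and L. Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. 312 (1998), 549--574.

\bibitem[Di]{Di} A. Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[ELV]{ELV} H. Esnault, M. Levine and E. Viehweg, \emph{Chow groups of projective varieties of very small degree}, Duke Math. J. 87 (1997), 29--58.

\bibitem[FG]{FG} E. Friedlander and O. Gabber, \emph{Cycle spaces and intersection theory}, in: Topological methods in modern mathematics, Publish or Perish, 1993, 325--370.

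\bibitem[FM]{FM} E. Friedlander and B. Mazur, \emph{Filtrations on the homology of algebraic varieties}, Mem. Amer. Math. Soc. 110 (1994), no. 529.

\bibitem[FW]{FW} E. Friedlander and M. Walker, \emph{Semi-topological K-theory}, in: Handbook of K-theory, Springer, 2005, 877--924.

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[HI]{HI} A. Hirschowitz and J. Iyer, \emph{Hilbert schemes of fat $r$-planes and the triviality of Chow groups of complete intersections}, arXiv:0903.5018.

\bibitem[Hu]{Hu} W. Hu, \emph{A note on Lawson homology for smooth varieties with small Chow groups}, arXiv:math/0602516.

\bibitem[HW]{HW} W. Hu and P. Wu, \emph{The integral Lawson cycle map and the coniveau of one-cycles}, arXiv:2612.14622.

\bibitem[La]{La} H. B. Lawson, \emph{Algebraic cycles and homotopy theory}, Ann. of Math. 129 (1989), 253--291.

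\bibitem[Le]{Le} J. Lewis, \emph{Cylinder homomorphisms and Chow groups}, Math. Nachr. 160 (1993), 205--221.

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monographs 2, 2006.

\bibitem[Ot]{Ot} A. Otwinowska, \emph{Remarques sur les groupes de Chow des hypersurfaces de petit degr\'e}, C. R. Acad. Sci. Paris 329 (1999), 51--56.

\bibitem[Pa]{Pa} K. Paranjape, \emph{Cohomological and cycle-theoretic connectivity}, Ann. of Math. 139 (1994), 641--660.

\bibitem[Pe]{Pe} C. Peters, \emph{Lawson homology for varieties with small Chow groups and the induced filtration on the Griffiths groups}, Math. Z. 234 (2000), 209--223.

\bibitem[Sh]{Sh} I. Shimada, \emph{On the cylinder homomorphism for a family of algebraic cycles}, Duke Math. J. 64 (1991), 201--205.

\bibitem[Su]{Su} A. Suslin, \emph{Higher Chow groups and \'etale cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Studies 143, 2000, 239--254.

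\bibitem[SV]{SV} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996), 61--94.

\bibitem[Vo]{Vo} V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES 98 (2003), 1--57.

\bibitem[V]{V} M. Voineagu, \emph{Cylindrical homomorphisms and Lawson homology}, arXiv:0904.3374.

\end{thebibliography}

\end{document}
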